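# Sampling in Graph Covers: A Short Proof of the Combinatorial Characterization of the Bethe Entropy Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vontobel showed that the Bethe entropy function and the Bethe partition function of a factor graph are exponential growth rates of averages over its finite graph covers. We give a short, self-contained proof of both theorems for arbitrary finite alphabets and arbitrary hard constraints. Instead of enumerating configurations, we label the nodes of a random cover independently and evaluate one probability in two ways. This produces the Bethe entropy function at every finite cover degree, together with a correction that is a ratio of probabilities. A symmetry argument bounds the correction, and the pigeonhole principle completes the proof. No factorial, Stirling approximation, construction of covers, or theory of rational polyhedra is needed.

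## I. Introduction

Why should an entropy formula designed for trees count anything on a graph with cycles? The Bethe entropy function [1] adds the entropies of the function nodes of a normal factor graph and subtracts those of the edges joining them. Vontobel [2] proved that this quantity counts configurations in graph covers. The purpose of this paper is to derive his results from as little as possible.

### A. The Bethe Entropy Function in Terms of Finite Graph Covers

Let $\bar C_M(\beta)$ be the number of valid configurations with pseudo-marginal vector $\beta$, averaged over all $M$-covers. The first main result of [2] (Theorem 30 there) states that, for every $\beta$ occurring in some cover,
$$\limsup_{M\to\infty}\frac1M\log\bar C_M(\beta)=H_{\mathrm B}(\beta). \tag{1}$$

We obtain it from the identity
$$\bar C_M(\beta)=\exp\big(MH_{\mathrm B}(\beta)\big)\cdot\frac{\prod_{f\in\mathcal F}r_M(\beta_f)}{\prod_{e\in\mathcal E_{\rm full}}r_M(\beta_e)}. \tag{2}$$
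Here $r_M(p)$ is the probability that $M$ independent samples from $p$ have empirical distribution exactly $p$. This probability is at worst polynomially small in $M$.

### B. The Bethe Partition Function in Terms of Finite Graph Covers

Let $Z_{\mathrm B,M}$ be the $M$th root of the average partition function of an $M$-cover. The second main result of [2] (Theorem 33 there) states that
$$\limsup_{M\to\infty}Z_{\mathrm B,M}=Z_{\mathrm B}. \tag{3}$$
We deduce it by taking a minimizer $\beta^*$ of the Bethe free energy function and rounding $M\beta^*$ to an integer vector. For infinitely many $M$, the rounding error is too small to violate any constraint.

### C. Related Work

- The proof in [2] expresses $\bar C_M(\beta)$ through multinomial coefficients and applies Stirling's approximation. For (3), it also uses the density of the realizable pseudo-marginal vectors. That statement [2, Theorem 25] extends earlier results, see [3], and its detailed proof is omitted in [2].

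- Bowen [4, Section 2] had proved an analogue of (1) for free group actions, also by a factorial formula and Stirling's approximation, followed by an explicit rounding construction. Backhausz, Gerencsér, and Harangi [5] count colorings of random lifts with prescribed local statistics.

- Mori and Tanaka [6] give finer asymptotics under non-degeneracy assumptions. Huang [7, Lemma 85] computes the average of an edge permutation in terms of type classes, and our equation (5) is a form of that observation. Huang and Vontobel [8] treat certain complex-valued models by a loop-calculus transform, under an additional hypothesis.

- Our tools are classical. The inequality in Lemma 5 is the standard type-class bound [9]. Its proof here combines Bayes' billiard table [10] with a comparison between a mixture and the maximum likelihood, as is familiar from universal coding [11]. Lemma 8 uses Dirichlet's pigeonhole argument for simultaneous approximation [12, Chapter XI].

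The contribution of this paper is the route to (1) and (3). None of the cited results is assumed in our proofs.

### D. Overview of the Paper

Sections II and III contain the definitions. The proof occupies Sections IV, V-A, and V-B, and Section V-C compares it with earlier proofs. Section VI concludes. The Appendix proves a by-product that is not needed for the main results.

### E. Basic Notations and Definitions

We write $[M]\triangleq\{1,\dots,M\}$. Logarithms are natural, with $\log0\triangleq-\infty$, $0\log0\triangleq0$, and $0^0\triangleq1$. The entropy of a probability vector $p$ is $H(p)\triangleq-\sum_ap_a\log p_a$.

A *word* is an element $u\in\mathcal A^M$, where $\mathcal A$ is a finite set. Its *type* is the vector of relative frequencies of its letters. For a permutation $\pi$ of $[M]$, we put $u\circ\pi\triangleq(u_{\pi(m)})_{m\in[M]}$.

## II. Normal Factor Graphs and the Bethe Approximation

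The setup in this section and the next is that of [2].

**Definition 1.** A *normal factor graph* (NFG) $\mathsf N$ has a finite non-empty set $\mathcal F$ of nodes and a finite set $\mathcal E=\mathcal E_{\rm half}\cup\mathcal E_{\rm full}$ of edges. A half-edge is attached to one node, and a full-edge joins two nodes. The edges at $f$ form the set $\mathcal E_f$.

- Each edge $e$ carries a finite alphabet $\mathcal A_e$.
- Each node $f$ carries a function $g_f:\prod_{e\in\mathcal E_f}\mathcal A_e\to\mathbb R_{\ge0}$, whose support is denoted by $\mathcal A_f$.
- A configuration $c\in\prod_e\mathcal A_e$ is *valid* if its restriction $c_f$ to $\mathcal E_f$ lies in $\mathcal A_f$ for every $f$.

For a fixed temperature $T>0$, we put $g(c)\triangleq\prod_fg_f(c_f)$ and $Z_{\mathrm G}(\mathsf N)\triangleq\sum_cg(c)^{1/T}$. □

**Definition 2.** The *local marginal polytope* $\mathcal B$ consists of all $\beta=\big((\beta_f)_{f\in\mathcal F},(\beta_e)_{e\in\mathcal E}\big)$ such that $\beta_f$ and $\beta_e$ are probability vectors on $\mathcal A_f$ and $\mathcal A_e$, and $\beta_e$ is the $e$-marginal of $\beta_f$ whenever $e\in\mathcal E_f$. On $\mathcal B$ we define
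$$U_{\mathrm B}(\beta)\triangleq-\sum_f\sum_{a\in\mathcal A_f}\beta_{f,a}\log g_f(a),\qquad H_{\mathrm B}(\beta)\triangleq\sum_fH(\beta_f)-\sum_{e\in\mathcal E_{\rm full}}H(\beta_e).$$
The Bethe free energy function is $F_{\mathrm B}\triangleq U_{\mathrm B}-TH_{\mathrm B}$, and the Bethe partition function is
$$Z_{\mathrm B}\triangleq\max_{\beta\in\mathcal B}\zeta(\beta),\qquad\text{where }\zeta(\beta)\triangleq\exp\big(-F_{\mathrm B}(\beta)/T\big).$$
The maximum is that of a continuous function on a compact set. If $\mathcal B$ is empty, we put $Z_{\mathrm B}\triangleq0$. □

Let $D\triangleq\sum_f|\mathcal A_f|+\sum_e|\mathcal A_e|$ be the number of coordinates of $\beta$, and let
$$\mathcal B_M\triangleq\{\beta\in\mathcal B: M\beta\in\mathbb Z^D\},\qquad K_M\triangleq(M+1)^D.$$
Then $|\mathcal B_M|\le K_M$ and $K_M^{1/M}\to1$.

## III. Finite Graph Covers

**Definition 3.** Orient the full-edges arbitrarily. A labeled *$M$-cover* $\mathsf N_\sigma$ is specified by one permutation $\sigma_e$ of $[M]$ for each full-edge $e$. Its nodes are the pairs $(f,m)\in\mathcal F\times[M]$, and $(f,m)$ carries $g_f$. Its edges are the pairs $(e,m)\in\mathcal E\times[M]$, and $(e,m)$ carries $\mathcal A_e$.

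- If $e$ runs from $f$ to $f'$, then $(e,m)$ joins $(f,m)$ to $(f',\sigma_e(m))$.
- If $e$ is a half-edge at $f$, then $(e,m)$ is a half-edge at $(f,m)$. □

Averaging over all $M$-covers thus means taking the $\sigma_e$ independent and uniform.

**Definition 4.** The *type* of a valid configuration $c$ of $\mathsf N_\sigma$ is the vector $\beta$ in which $\beta_f$ is the type of $(c_{f,m})_m$ and $\beta_e$ is the type of $(c_{e,m})_m$. (This is its pseudo-marginal vector in [2].) We put
$$\bar C_M(\beta)\triangleq\mathsf E_\sigma\big[\#\{\text{valid configurations of }\mathsf N_\sigma\text{ of type }\beta\}\big],\qquad Z_{\mathrm B,M}\triangleq\Big(\mathsf E_\sigma\big[Z_{\mathrm G}(\mathsf N_\sigma)\big]\Big)^{1/M}.$$
□

For $e\in\mathcal E_f$, incidence pairs off the copies of $e$ with the copies of $f$. Hence the type of a valid configuration always lies in $\mathcal B_M$.

## IV. Why a Random Word Often Has the Right Type

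Let $p$ be a probability vector on $\mathcal A$ with $Mp$ integral. Draw $M$ letters independently from $p$, and let $r_M(p)$ be the probability that the resulting word has type $p$. Each individual word of type $p$ has probability
$$\prod_ap_a^{Mp_a}=\exp\big(-MH(p)\big). \tag{4}$$

Conditioned on having type $p$, the random word is therefore uniform among the words of that type. So is a uniformly random rearrangement of any fixed word of type $p$. Hence, for words $u,v$ of type $p$ and a uniform permutation $\pi$,
$$\Pr(u\circ\pi=v)=\frac{\exp\big(-MH(p)\big)}{r_M(p)}. \tag{5}$$

**Lemma 5.** *We have $(M+1)^{-|\mathcal A|}\le r_M(p)\le1$.*

*Proof:* Only the lower bound needs an argument. Let $\mathcal A=[k]$. Place $k-1$ cuts and $M$ balls independently and uniformly in $[0,1]$. The cuts form $k$ intervals, of lengths $Q_1,\dots,Q_k$ from left to right. Let $Y_m$ be the index of the interval containing ball $m$.

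The left-to-right patterns of cuts and balls are equally likely, and they correspond bijectively to the possible types of $Y$. There are at most $(M+1)^k$ types, so $Y$ has type $p$ with probability at least $(M+1)^{-k}$.

On the other hand, given the cuts, the letters of $Y$ are independent with distribution $Q$. The weighted arithmetic-geometric mean inequality gives $\prod_{a:\,p_a>0}(Q_a/p_a)^{p_a}\le\sum_aQ_a=1$. Thus no word of type $p$ is more likely under $Q$ than under $p$, and $Y$ has type $p$ with probability at most $r_M(p)$. ∎

## V. Sampling in Finite Graph Covers

### A. The Bethe Entropy Function

**Lemma 6.** *Identity (2) holds for every $M\ge1$ and every $\beta\in\mathcal B_M$.*

*Proof:* Choose $\sigma$ uniformly. Give each node $(f,m)$ a label $X_{f,m}\in\mathcal A_f$ drawn from $\beta_f$, independently of everything else. Let $W$ be the event that

1. for every $f$, the word $(X_{f,m})_m$ has type $\beta_f$, and
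2. every full-edge of $\mathsf N_\sigma$ receives the same letter from the labels at its two ends.

Because $\beta\in\mathcal B$, condition 1 implies that the $e$-components of $(X_{f,m})_m$ form a word of type $\beta_e$, for every $e\in\mathcal E_f$.

*First condition on $\sigma$.* The labelings in $W$ are then exactly the valid configurations of $\mathsf N_\sigma$ of type $\beta$, recorded at the nodes. By (4), each has probability $\prod_f\exp(-MH(\beta_f))$. Averaging over $\sigma$ gives
$$\Pr(W)=\bar C_M(\beta)\cdot\prod_f\exp\big(-MH(\beta_f)\big).$$

*Now condition on $X$.* Condition 1 has probability $\prod_fr_M(\beta_f)$. Once it holds, condition 2 asks each $\sigma_e$ to rearrange one given word of type $\beta_e$ into another. By (5) and the independence of the $\sigma_e$,
$$\Pr(W)=\prod_fr_M(\beta_f)\cdot\prod_{e\in\mathcal E_{\rm full}}\frac{\exp\big(-MH(\beta_e)\big)}{r_M(\beta_e)}.$$
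Equating the two expressions gives (2). ∎

**Theorem 7.** *For every NFG, every $M\ge1$, and every $\beta\in\mathcal B_M$,*
$$K_M^{-1}\exp\big(MH_{\mathrm B}(\beta)\big)\le\bar C_M(\beta)\le K_M\exp\big(MH_{\mathrm B}(\beta)\big). \tag{6}$$
*The types occurring in $M$-covers are exactly the points of $\mathcal B_M$, and (1) holds for every rational $\beta\in\mathcal B$.*

*Proof:* By Lemma 5, the numerator and the denominator in (2) both lie in $[K_M^{-1},1]$. This gives (6). In particular, $\bar C_M(\beta)>0$ on $\mathcal B_M$, so every point of $\mathcal B_M$ occurs.

A rational $\beta\in\mathcal B$ lies in $\mathcal B_M$ for infinitely many $M$. Along these $M$, (6) gives $\frac1M\log\bar C_M(\beta)\to H_{\mathrm B}(\beta)$. For all other $M$, we have $\bar C_M(\beta)=0$. ∎

Only the supports of the local functions were used, so Theorem 7 also holds when they take negative values.

### B. The Bethe Partition Function

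**Lemma 8.** *For every $\beta\in\mathcal B$, there are infinitely many $M$ such that some $\gamma\in\mathcal B_M$ satisfies $\|\gamma-\beta\|_1<1/M$.*

*Proof:* Divide $[0,1)^D$ into half-open cubes of side $1/D$. Some cube contains the fractional part of $L\beta$ for infinitely many positive integers $L$. Subtracting the smallest such $L$ from the others, we obtain infinitely many $M\ge1$ for which some $n\in\mathbb Z^D$ satisfies $\|n-M\beta\|_1<1$.

Each condition for $n/M\in\mathcal B$ has the form $\ell(n)\ge0$, $\ell(n)=0$, or $\ell(n)=M$, where $\ell$ is a linear form with coefficients in $\{0,\pm1\}$. The vector $M\beta$ satisfies this condition. Since $\ell(n)$ is an integer at distance less than $1$ from $\ell(M\beta)$, so does $n$. Take $\gamma=n/M$. ∎

**Theorem 9.** *For every NFG and every $T>0$, equation (3) holds.*

*Proof:* A valid configuration $c$ of type $\beta$ has $g(c)=\prod_{f}\prod_{a\in\mathcal A_f}g_f(a)^{M\beta_{f,a}}=\exp(-MU_{\mathrm B}(\beta))$. Therefore
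$$Z_{\mathrm B,M}^M=\sum_{\beta\in\mathcal B_M}\bar C_M(\beta)\exp\big(-MU_{\mathrm B}(\beta)/T\big). \tag{7}$$
There are at most $K_M$ terms. By (6), the term indexed by $\beta$ is within a factor $K_M$ of $\zeta(\beta)^M$. Hence, reading an empty maximum as $0$,
$$K_M^{-1/M}\max_{\gamma\in\mathcal B_M}\zeta(\gamma)\le Z_{\mathrm B,M}\le K_M^{2/M}Z_{\mathrm B}. \tag{8}$$

If $\mathcal B$ is empty, all three quantities vanish. Otherwise the right-hand side tends to $Z_{\mathrm B}$. By Lemma 8, applied to a maximizer of the continuous function $\zeta$, the left-hand side tends to $Z_{\mathrm B}$ along a subsequence. ∎

This completes the proof of both main results. The following example shows why (3) needs a limit superior.

**Example 10.** Let $\mathsf N$ be a triangle with binary edges, in which each local function is the indicator that its two arguments differ. The only point of $\mathcal B$ has every $\beta_f$ and $\beta_e$ uniform on two elements. There $U_{\mathrm B}=H_{\mathrm B}=0$, so $Z_{\mathrm B}=1$. For even $M$, the six factors $r_M$ in (2) cancel and $Z_{\mathrm B,M}=1$. For odd $M$, the set $\mathcal B_M$ is empty and $Z_{\mathrm B,M}=0$. □

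Such vanishing terms are the only obstacle to convergence.

**Corollary 11.** *Let $\mathcal B$ be non-empty.*

*(a) We have $Z_{\mathrm B,M}\to Z_{\mathrm B}$ along the set $\mathcal S\triangleq\{M:Z_{\mathrm B,M}>0\}$. If $\mathsf N$ has a valid configuration, then $\mathcal S$ contains every $M\ge1$.*

*(b) Suppose that $\mathsf N$ has a valid configuration and that $F_{\mathrm B}$ has a unique minimizer $\beta^*$. Draw a pair $(\sigma,c)$, with $c$ valid in $\mathsf N_\sigma$, with probability proportional to $g(c)^{1/T}$. Then the expected type of $c$ tends to $\beta^*$.*

*Proof:* See the Appendix. ∎

At $T=1$, part (b) gives the characterization of symbolwise graph-cover decoding in [2, Section IX-D].

### C. Similarities and Differences w.r.t. Earlier Proofs

Like [2], we separate a configuration into node labels and edge matchings, and we group configurations by type. Writing out $r_M$ in (2) would recover the multinomial formula of [2, Lemma 29]. The simplification is that this evaluation is unnecessary, as are several supporting steps.

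| Task | Proof in [2] | Present proof |
|---|---|---|
| Determine $\bar C_M$ | Enumerate labelings, compatible matchings, and covers | One probability, conditioned in two ways |
| Identify $H_{\mathrm B}$ | Stirling's approximation | Already present in (2) |
| Control the error | An $o(M)$ term, which (3) needs uniformly in $\beta$ | Lemma 5, whose bound does not involve $p$ |
| Realize rational points | Separate theorem extending [3] | Positivity of (2) |
| Approach the optimum | Density of rational points in a rational polytope | Pigeonhole principle |

The only estimate needed for (1) is Lemma 5, and some form of it is unavoidable. For one node with one half-edge and local function $1$, statement (1) says precisely that $\log r_M(p)=o(M)$ along those $M$ for which $Mp$ is integral.

## VI. Conclusions

Both graph-cover characterizations follow from one sampling identity, one symmetry argument, and one use of the pigeonhole principle. Two features of the proof are worth noting.

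- The signs in $H_{\mathrm B}$ have a direct explanation. The node entropies appear when one conditions on the cover, and the edge entropies appear on the other side of the equation when one conditions on the labels. Half-edges contribute nothing because nothing has to be matched along them.
- The bounds (6) and (8) hold for every $M$, including on the boundary of $\mathcal B$, with constants that depend only on the alphabet sizes.

## Appendix: Proof of Corollary 11

(a) By (6) and (7), $M\in\mathcal S$ if and only if $\mathcal B_M$ is non-empty. Fix $d\in\mathcal S$ and $\gamma\in\mathcal B_d$. For $M\in\mathcal S$, let $L$ be the smallest element of $\mathcal S$ congruent to $M$ modulo $d$, and choose $\delta\in\mathcal B_L$. Since $\mathcal B$ is convex and $d$ divides $M-L\ge0$,
$$\frac{L\delta+(M-L)\gamma}{M}\in\mathcal B_M.$$
The integer $L$ takes at most $d$ values, so these points tend to $\gamma$. Thus (8) gives $\liminf_{M\in\mathcal S}Z_{\mathrm B,M}\ge\zeta(\gamma)$. By Lemma 8, $\zeta(\gamma)$ can be chosen arbitrarily close to $Z_{\mathrm B}$. The upper bound in (8) then gives convergence.

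If $\mathsf N$ has a valid configuration, then $\emptyset\ne\mathcal B_1\subseteq\mathcal B_M$ for every $M$.

(b) Fix $\varepsilon>0$. By compactness, there is a $z\in(0,Z_{\mathrm B})$ such that $\zeta(\beta)\le z$ for all $\beta\in\mathcal B$ with $\|\beta-\beta^*\|_1\ge\varepsilon$. By (6) and (7), these types have total probability at most $K_M^2(z/Z_{\mathrm B,M})^M$. This tends to $0$ by part (a). Since $\mathcal B$ is bounded, the expected type tends to $\beta^*$. ∎
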